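\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defin}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ab}{|\cdot|}

\begin{document}
\title[Kirillov models on the eigencurve]{\textbf{KIRILLOV MODELS AND LOCAL TO GLOBAL COMPATIBILITY ON THE EIGENCURVE} $(l\neq p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Paulin's theorem comparing the representation of $GL_2(\Q_l)$ generated by a finite slope overconvergent cuspidal eigenform with its Galois representation at $l\neq p$. A few identities satisfied by classical eigenforms persist on the whole eigencurve. They give a Kirillov model at every point and determine the supercuspidal support, and the theorem follows. The proof also covers points with reducible Galois representation, and it identifies the representation at the points which Paulin's theorem leaves undecided.
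\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A classical cuspidal eigenform generates a smooth representation of $G=GL_2(\Q_l)$. Carayol (\cite{Car}) proved that for $l\neq p$ this representation corresponds, under local Langlands, to the $p$-adic Galois representation of the form restricted to a decomposition group at $l$. The eigencurve of Coleman and Mazur (\cite{CM}, \cite{Buz}) places classical eigenforms of finite slope in $p$-adic families, and Paulin (\cite{Pau}) extended Carayol's theorem along these families. In this paper we reprove his result by a more direct method.

To state it, let $\E$ be the reduced cuspidal eigencurve of tame level $N$, formed with all the Hecke operators and taken over $\Cp$. By a point we always mean a $\Cp$-valued point. A point $x$ is a normalised overconvergent eigenform $f_x$, which generates a smooth representation $\pi_x=\pi_{f_x,l}$ of $G$. It also has a semisimple Galois representation $\rho_x$, and hence a Frobenius semisimple Weil-Deligne representation $\sigma_x=(r_x,\N_x)$ at $l$.

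Call a representation $r$ of the Weil group \textit{degenerate} if $r\cong\chi\oplus\chi\ab^{-1}$ for some character $\chi$. Let $\pi_m$ be the modified local Langlands correspondence, recalled in \S5.2. It differs from the Tate normalised one only at $(r,0)$ with $r$ degenerate. There it gives a reducible principal series, whose unique irreducible subrepresentation is the special representation $\St_\chi$.

\begin{thmA}
We have $\pi_x\cong\pi_m(\sigma_x)$ for all $x$ outside a discrete subset of $\E$. Every irreducible component $\cZ$ of $\E$ has exactly one of the following types.
\begin{enumerate}
\item Supercuspidal. At every $x\in\cZ$, $r_x$ is irreducible and $\pi_x\cong\pi_m(\sigma_x)$.
\item Special. At every $x\in\cZ$, $r_x$ is degenerate. If $\N_x\neq0$ then $\pi_x\cong\pi_m(\sigma_x)$. The points with $\N_x=0$ form a discrete set, and at these $\pi_x$ is the special subrepresentation of $\pi_m(\sigma_x)$.
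\item Principal series. At every $x\in\cZ$, $\N_x=0$ and $r_x=\chi_1\oplus\chi_2$. If $\chi_1/\chi_2\neq\ab^{\pm1}$ then $\pi_x\cong\pi_m(\sigma_x)$. The remaining points form a discrete set, and at these $\pi_x$ is either $\pi_m(\sigma_x)$ or its special subrepresentation. In particular it is a quotient of an admissible smooth representation with the same semisimplification as $\pi_m(\sigma_x)$.
\end{enumerate}
\end{thmA}

Theorem A of \cite{Pau} concerns the open subspace $\E^o$ on which $\rho_x$ is irreducible. Each irreducible component of $\E^o$ lies in one of $\E$, so that theorem follows by restriction. At the exceptional points of type (3) it asserts only the last sentence above. Proposition \ref{decide} tells us which of our two alternatives occurs there.

Here is an outline of the proof. We regard $x\mapsto f_x$ as an analytic map into Katz's space of $p$-adic modular functions, on which $G$ acts through isogenies. Any analytic identity between translates of $f_x$, or between their Fourier coefficients, holds everywhere once it holds at the classical points. We use this in three steps.
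\begin{itemize}
\item The Fourier coefficients of the translates of $f_x$ factorise. By the $q$-expansion principle $\pi_x$ has a Kirillov model, so it is irreducible up to a quotient on which $SL_2(\Q_l)$ acts trivially.
\item Certain elements of the Bernstein centre act on $f_x$ by traces of $\rho_x$. Together with the first step this embeds $\pi_x$ in $\pi_m(r_x,0)$.
\item On a special component the average of $f_x$ over $SL_2(\Z_l)$ is zero. This excludes a one dimensional quotient.
\end{itemize}

The proof in \cite{Pau} compares the traces of two families of Hecke modules. On the automorphic side it needs overconvergent twist factors, finiteness results for $U_p$, the normalisation of $\E$ and a base change argument. On the Galois side it needs families of Weil-Deligne representations and a construction of local Langlands in families for each of the three types. None of these steps occurs here, because we interpolate a single vector and never a representation. No result of \cite{Pau} is used.

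Several ideas come from earlier work. The central elements of \S5.2 are those of Chenevier (\cite{Ch2}) and Scholze (\cite{Sch}). Johansson, Newton and Sorensen (\cite{JNS}) interpolate their action over eigenvarieties for definite unitary groups. This is the closest precedent for our second step. It gives the supercuspidal support of the constituents, but not their multiplicities or the extensions between them, and these are what the Kirillov model supplies here. The structure found in our first step is, in essence, the \textit{essentially AIG} property of Emerton and Helm (\cite{EH}), which Emerton (\cite{Em}) uses for completed cohomology under hypotheses on the residual representation. Disegni (\cite{Dis}) develops local Langlands in families in characteristic zero, and obtains compatibility on an open set containing the classical points. We need neither theory, only the classical argument of \cite[\S2]{JL}. Howe (\cite{Howe}) reads $q$-expansions of $p$-adic forms as a Kirillov model in order to study the prime $p$. The constancy of the inertial type along a component is well known (\cite[\S7.8]{BC}). Our contribution is to carry the Kirillov model to every point of $\E$ by an identity between Fourier coefficients, and to deduce the whole theorem from it.

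\section{The Classical Case}
Fix distinct primes $p$ and $l$, an isomorphism $\mathbb{C}\cong\Cp$, and a tame level $N=Ml^c$ with $p\nmid N$ and $l\nmid M$. We use the following notation:
\begin{itemize}
\item $U_1(N)\subset GL_2(\hat{\Z})$: the matrices with bottom row $(0\;1)$ modulo $N$;
\item $K\subset G$: the component of $U_1(N)$ at $l$;
\item $n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $d(y)=\left(\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\right)$, as elements of $G$;
\item $\psi$: the character of $\Q_l/\Z_l$ with $\psi(b)=e^{-2\pi ib}$ for $b\in\Z[1/l]$.
\end{itemize}

As in \cite[\S2]{Pau}, a modular form $f$ of weight $k$ and level $\Gamma_1(Np^s)$ is identified with the automorphic form
$$\gamma u\delta\longmapsto f(\delta i)\,j(\delta,i)^{-k}\det\delta\qquad(\gamma\in GL_2(\Q),\ u\in U_1(Np^s),\ \delta\in GL_2^+(\mathbb{R})).$$
The group $G$ acts by right translation, and $\pi_{f,l}=\mathbb{C}[G]f$. Restricting $v\in\pi_{f,l}$ to $GL_2^+(\mathbb{R})$ gives, by the same formula, a holomorphic function
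$$v(\tau)=\sum_{m\in\Z[1/l],\ m\geq0}a_m(v)q^m,\qquad q^m=e^{2\pi im\tau}.$$

Suppose that $f$ is a normalised cuspidal eigenform for all the Hecke operators. It lies in one cuspidal automorphic representation, and it is a pure tensor there because its Fourier coefficients are multiplicative. So $\pi_{f,l}$ is the local factor at $l$, which is irreducible, admissible and infinite dimensional.

\begin{prop}\label{classical}
For such $f$, and for all $v\in\pi_{f,l}$, $b\in\Q_l$ and positive $m\in\Z[1/l]$,
\begin{equation}\label{fourier}
\begin{gathered}
a_0(v)=0,\qquad a_1(n(b)v)=\psi(b)\,a_1(v),\\
a_m(v)=a_m(d(m)^{-1}f)\;a_1(d(m)v).
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
The first identity is cuspidality. If $b\in\Z[1/l]$, the rational matrix $n(b)$ lies in the level subgroup at each prime other than $l$. Left invariance under $GL_2(\Q)$ then gives $(n(b)v)(\tau)=v(\tau-b)$, that is,
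$$a_m(n(b)v)=\psi(mb)\,a_m(v).$$
Both sides are locally constant in $b$, so this holds for all $b\in\Q_l$. The case $m=1$ is the second identity.

Since $d(m)n(b)=n(mb)d(m)$, the functionals $a_m$ and $v\mapsto a_1(d(m)v)$ both transform by the character $n(b)\mapsto\psi(mb)$. On an irreducible admissible representation such functionals form a space of dimension at most one (uniqueness of Whittaker functionals, \cite[\S4.4]{Bump}). The second takes the value $1$ at $d(m)^{-1}f$, and the third identity follows.
\end{proof}

\section{The $p$-adic Case}
\subsection{$p$-adic Modular Functions and their $q$-expansions}
For $n\geq\max(c,2)$ let $X_n$ be the compactified modular curve over $\mathcal{O}_{\Cp}$ with $\Gamma_1(M)$-structure and full level $l^n$ structure. Over its formal ordinary locus, cusps included, lies the Igusa tower, which classifies isomorphisms $\hat{\mathbb{G}}_m\cong\hat{E}$. Let $\V_n$ be the $p$-adically completed ring of functions on this tower, with $p$ inverted. It is a Banach algebra over $\Cp$. Put $\V=\bigcup_n\V_n$. We need two standard facts (\cite{Katz}, \cite[Ch.~3]{Hida}).

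\medskip
\noindent\textbf{(V1)} The group $G$ acts on $\V$ by isometric ring automorphisms $g^*$. Each $g^*$ maps $\V_n$ into some $\V_{n'}$, and $1+l^nM_2(\Z_l)$ fixes $\V_n$. Set
$$gv=|\det g|\,g^*v,$$
where $\ab$ is the $l$-adic absolute value. For this action, the classical forms of a given weight whose level away from $l$ is $U_1(Mp^s)$ embed $G$-equivariantly in $\V$.

\medskip
\noindent\textbf{(V2)} Evaluation on the Tate curve gives linear functionals $a_m:\V\to\Cp$, for $m\geq0$ in $\Z[1/l]$, which extend those of \S2. They satisfy the $q$-expansion principle
$$\|v\|=\sup_{u\in\Z_l^*}\ \sup_m\ |a_m(d(u)v)|_p.$$

\medskip
The action in (V1) is the usual one on level structures. It lifts to the Igusa tower because an isogeny of $l$-power degree is an isomorphism on formal groups, and the factor $|\det g|$ matches the factor $\det\delta$ in \S2. Behind (V2) are the facts that the $d(u)$ permute the components of $X_n$ transitively and that the Igusa curves over each component are irreducible.

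\begin{defin}
Let $Y$ be a reduced rigid space over $\Cp$. A map $y\mapsto v_y$ from the points of $Y$ to $\V$ is analytic if, for some $n$, it is given by an element of $A\hat{\otimes}\V_n$ on each member $Sp(A)$ of an admissible affinoid cover.
\end{defin}

\begin{lem}\label{identity}
Analytic maps are stable under sums, products, multiplication by $O(Y)$ and the action of $\Cp[G]$. If $y\mapsto v_y$ is analytic, then each function $y\mapsto a_m(v_y)$ lies in $O(Y)$. An analytic map which vanishes on a Zariski dense set is zero.
\end{lem}
\begin{proof}
The first two statements hold because $\V_n$ is a Banach algebra and the maps $g$ and $a_m$ are bounded and linear. For the third, the functions $a_m(d(u)v_y)$ lie in $O(Y)$ and vanish on a Zariski dense set. They are therefore zero, and (V2) gives $v_y=0$.
\end{proof}

\subsection{Overconvergent Forms of Arbitrary Weight}
We now place overconvergent forms in $\V$. Put $\mathbf{q}=p$ for odd $p$ and $\mathbf{q}=4$ for $p=2$. Let $\B$ be the identity component of weight space. It is the space of characters $\kappa$ of $1+\mathbf{q}\Z_p$, an open unit disc with coordinate $t=\kappa(1+\mathbf{q})-1$. The Eisenstein family (\cite[\S2.2]{CM}) is a series
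$$E_\kappa(q)=\sum_{j\geq0}c_jt^j,\qquad c_j\in\Z_p[[q]],$$
whose constant term in $q$ is $1$. At the character $\kappa_k:a\mapsto a^k$, for an integer $k\geq3$, it is a classical form of weight $k$ and level $\Gamma_1(\mathbf{q})$.

\begin{lem}\label{eis}
The series $E_\kappa(q)$ are the $q$-expansions of an analytic map $\kappa\mapsto E_\kappa$ from $\B$ to $\V$, whose values are fixed by $GL_2(\Z_l)$.
\end{lem}
\begin{proof}
By (V2), taking $q$-expansions identifies $\V_n^{GL_2(\Z_l)}$ isometrically with a closed subspace $L$ of the bounded series. Modulo $L$, the power series $\sum c_jt^j$ vanishes at the weights $\kappa_{p^i}$, $i\geq2$. Their coordinates are non-zero and tend to $0$, so every $c_j$ lies in $L$. As $\|c_j\|\leq1$, the series converges on each closed subdisc of $\B$.
\end{proof}

Consider a weight whose restriction to $1+\mathbf{q}\Z_p$ is $\kappa$. An overconvergent form of this weight is by definition given by an overconvergent function $F$, with a prescribed character for the diamond operators at $p$, on the affinoid classifying ordinary curves with tame level structure and an embedding $\mu_{\mathbf{q}}\hookrightarrow\hat{E}$. The $q$-expansion of the form is $F(q)E_\kappa(q)$. This affinoid is the generic fibre of a finite layer of the Igusa tower, so we may identify the form with $FE_\kappa\in\V$. The map $F\mapsto FE_\kappa$ is injective by (V2), and by Lemma \ref{eis} it takes families of overconvergent forms to analytic maps.

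Let us check that the action of $G$ is the one in \cite[\S3.4]{Pau}. There $g$ sends $F$ to $e_{g,\kappa}\,g^*F$, where $e_g$ is a rigid function on the product of $\B$ with the ordinary locus, characterised by
$$e_{g,\kappa}E_\kappa=gE_\kappa$$
at integer weights. Both sides are analytic in $\kappa$, so by Lemma \ref{identity} they agree on all of $\B$. Hence $g(FE_\kappa)=(e_{g,\kappa}\,g^*F)E_\kappa$, as required. The function $e_g$ serves only to compare the definitions and will not appear again.

\section{Kirillov Models in $p$-adic Analytic Families}
We use the following basic properties of the eigencurve (\cite{CM}, \cite{Buz}).

\medskip
\noindent\textbf{(E1)} $\E$ is reduced and of pure dimension one. On each member of an admissible affinoid cover, the normalised eigenforms $f_x$ are the specialisations of one family of overconvergent forms of tame level $U_1(N)$. This family comes from Coleman's perfect pairing $(T,f)\mapsto a_1(Tf)$ between Hecke operators and cusp forms; see \cite[p.~465]{Col2} and \cite[\S7]{BuC}.

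\medskip
\noindent\textbf{(E2)} Call $x$ \textit{classical} if $f_x$ is a classical cusp form of weight at least $2$. The classical points are Zariski dense in every irreducible component. This is the usual consequence of Coleman's classicality theorem (\cite{Col1}).

\medskip
Thus $x\mapsto f_x$ is an analytic map from $\E$ to $\V^K$, and $a_1(f_x)=1$.

\begin{defin}
For $x\in\E$ let $\pi_x=\Cp[G]f_x\subset\V$.
\end{defin}

This is a smooth representation, and by \S3.2 it is the representation $\pi_{f_x,l}$ of \cite{Pau}. If $x$ is classical, then $f_x$ and the image of the classical form under (V1) are fixed by $d(\Z_l^*)$ and have the same $q$-expansion. They are equal by (V2), so $\pi_x$ is the representation of \S2.

\begin{thm}\label{kirillov}
For every $x\in\E$ there is an infinite dimensional irreducible subrepresentation $\pi_x^0\subset\pi_x$ which lies in every non-zero subrepresentation. The group $SL_2(\Q_l)$ acts trivially on $\pi_x/\pi_x^0$.
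\end{thm}
\begin{proof}
Fix $h\in\Cp[G]$ and put $f=f_x$, $v=hf_x$ in \eqref{fourier}. By Lemma \ref{identity} both sides of each identity are rigid functions of $x$. They agree at the classical points, and hence everywhere. So \eqref{fourier} holds for all $x\in\E$ and all $v\in\pi_x$.

Now fix $x$. For $v\in\pi_x$ define a function on $\Q_l^*$ by $\xi_v(y)=a_1(d(y)v)$. For $u\in\Z_l^*$ and $m>0$, \eqref{fourier} gives
$$a_0(d(u)v)=0,\qquad a_m(d(u)v)=a_m(d(m)^{-1}f_x)\,\xi_v(mu).$$
By (V2), the map $v\mapsto\xi_v$ is therefore injective. Also by \eqref{fourier},
\begin{equation}\label{mirabolic}
\xi_{n(b)d(a)v}(y)=\psi(by)\,\xi_v(ay).
\end{equation}
In other words $\pi_x$ has a Kirillov model, and we identify $v$ with $\xi_v$.

The rest is the classical argument. Let $\mathcal{S}$ be the space of locally constant functions of compact support on $\Q_l^*$. It is irreducible under the operators \eqref{mirabolic} (\cite[Lemma 2.9.1]{JL}, \cite[\S4.7]{Bump}). Since $v$ is smooth, \eqref{mirabolic} shows that $\xi_v$ is locally constant and vanishes for large $|y|$. Hence
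$$\xi_{n(b)v-v}(y)=(\psi(by)-1)\,\xi_v(y)$$
lies in $\mathcal{S}$. If $v\neq0$ it is non-zero for some $b$. So every non-zero subrepresentation of $\pi_x$ meets $\mathcal{S}$, and therefore contains it.

Let $\pi_x^0$ be the subrepresentation generated by $\mathcal{S}$. It is infinite dimensional and lies in every non-zero subrepresentation, so it is irreducible. The $n(b)$ act trivially on $\pi_x/\pi_x^0$, and their conjugates generate $SL_2(\Q_l)$.
\end{proof}

\section{Galois Side}
\subsection{Galois and Weil-Deligne Representations}
The eigencurve carries a continuous two dimensional pseudocharacter $T:G_{\Q}\to O(\E)$ (\cite{CM}, \cite[\S7]{Ch1}). We normalise it so that geometric Frobenius at a prime $s\nmid Np$ is sent to $a_s(f_x)$. Each specialisation $T_x$ is the trace of a unique continuous semisimple representation $\rho_x:G_\Q\to GL_2(\Cp)$ (\cite{Tay}). Put
$$D(\gamma)=\tfrac12\left(T(\gamma)^2-T(\gamma^2)\right)\in O(\E),$$
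so that $D_x=\det\rho_x$.

Let $I\subset W$ be the inertia and Weil groups at $l$, and let $t_p:I\to\Z_p$ be the $p$-part of the tame character. We identify characters of $W$ and of $\Q_l^*$, matching geometric Frobenius elements with uniformisers.

Grothendieck's monodromy theorem (\cite[\S4.2]{Tate}) applies to $\rho_x|_W$. Its proof works over $\Cp$, because the compact subgroups of the open group $1+p^2M_2(\mathcal{O}_{\Cp})$ are pro-$p$. Let $\sigma_x=(r_x,\N_x)$ be the Frobenius semisimplification of the resulting Weil-Deligne representation. The construction commutes with specialisation, so this is the representation attached to $x$ in \cite{Pau}. The representation $r_x$ is semisimple, is trivial on an open subgroup of $I$, and has trace $T_x|_W$ and determinant $D_x|_W$. Moreover
\begin{equation}\label{mono}
\rho_x(u)=\exp(t_p(u)\N_x)\qquad\text{for }u\in I\cap\ker r_x.
\end{equation}
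The relation $r_x(w)\N_xr_x(w)^{-1}=|w|\N_x$ shows that $r_x$ is degenerate whenever $\N_x\neq0$. Note that a degenerate representation $\chi\oplus\chi\ab^{-1}$ determines $\chi$.

\subsection{Local Langlands and the Bernstein Centre}
We recall the local theory (\cite{BH}). The Tate normalised correspondence $\pi_t$ is the unitary one twisted by $|\det|^{1/2}$. It is a bijection from two dimensional Frobenius semisimple Weil-Deligne representations $(r,\N)$ to irreducible smooth representations of $G$, all of which are admissible. It commutes with twisting, and $\pi_t(r,\N)$ has central character $\ab\det r$. Write $B(\mu_1,\mu_2)$ for normalised parabolic induction. There are three cases.
\begin{itemize}
\item If $r$ is irreducible, then $\N=0$ and $\pi_t(r,0)$ is supercuspidal.
\item If $r=\chi_1\oplus\chi_2$ is not degenerate, then $\N=0$ and $\pi_t(r,0)$ is the irreducible principal series $B(\chi_1\ab^{1/2},\chi_2\ab^{1/2})$.
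\item If $r=\chi\oplus\chi\ab^{-1}$, there is a non-split exact sequence
\begin{equation}\label{steinberg}
0\to\St_\chi\to B(\chi\ab^{1/2},\chi\ab^{-1/2})\to\chi\circ\det\to0.
\end{equation}
Here $\pi_t(r,\N)$ is $\St_\chi$ if $\N\neq0$, and is $\chi\circ\det$ if $\N=0$.
\end{itemize}
For degenerate $r$ one defines $\pi_m(r,0)$ to be the middle term of \eqref{steinberg}. In all other cases $\pi_m=\pi_t$.

That middle term is the unnormalised induction of the character
$$\theta_\chi:\mathrm{diag}(a,a')\mapsto\chi(aa')|a/a'|,$$
and $\theta_\chi$ is the unnormalised Jacquet module of $\St_\chi$. Also $\St_\chi$ is a twist of the space of locally constant functions on $\mathbb{P}^1(\Q_l)$ modulo constants. As $SL_2(\Z_l)$ is compact and acts transitively on $\mathbb{P}^1(\Q_l)$, it fixes no non-zero vector of $\St_\chi$.

In this notation Carayol's theorem (\cite{Car}) reads
\begin{equation}\label{carayol}
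\pi_x\cong\pi_t(\sigma_x)\qquad\text{for classical }x.
\end{equation}

The Bernstein centre is the ring of endomorphisms of the identity functor on smooth representations of $G$. We use the following theorem (\cite[\S2]{BD}). Suppose that a scalar function on irreducible representations depends only on the supercuspidal support, and is regular as the support varies by unramified twists. Then some element of the centre acts on each irreducible representation by that scalar.

\begin{lem}[cf. \cite{Ch2}, \cite{Sch}]\label{centre}
For $w\in W$ there is an element $z_w$ of the Bernstein centre which acts on each $\pi_t(r,\N)$ by $\tr r(w)$. There is also $h_w\in\Cp[G]$ such that $z_wv=h_wv$ for every $K$-fixed vector $v$ of every smooth representation.
\end{lem}
\begin{proof}
By the list above, the supercuspidal support determines $r$. Let $j$ be the image of $w$ in $W/I=\Z$. Under unramified twists of the support, $\tr r(w)$ varies as $\alpha^j\tr r(w)$ if $r$ is irreducible, and as $\alpha_1^j\chi_1(w)+\alpha_2^j\chi_2(w)$ if $r=\chi_1\oplus\chi_2$. These are regular in the twisting parameters, so $z_w$ exists.

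Let $[K]$ be the standard generator of the smooth representation $\Cp[G/K]$, and choose $h_w$ with $z_w[K]=h_w[K]$. Applying the $G$-map $[K]\mapsto v$ gives $z_wv=h_wv$.
\end{proof}

\subsection{Compatibility up to Monodromy}
\begin{thm}\label{pointwise}
Let $x\in\E$. If $r_x$ is not degenerate then $\pi_x\cong\pi_m(\sigma_x)$. If $r_x=\chi\oplus\chi\ab^{-1}$ then $\pi_x$ is isomorphic to $\St_\chi$ or to $\pi_m(r_x,0)$. In particular $\pi_x$ is admissible.
\end{thm}
\begin{proof}
Let $w\in W$ have image $a\in\Q_l^*$. The identities
$$h_wf_x=T_x(w)f_x,\qquad\mathrm{diag}(a,a)f_x=|a|D_x(w)f_x$$
hold at classical points by \eqref{carayol}, and hence at all points by Lemma \ref{identity}. Since $f_x$ generates $\pi_x$, we deduce that $\pi_x$ has a central character and that $z_w$ acts on it by the scalar $\tr r_x(w)$. Semisimple representations of $W$ are determined by their traces. So every irreducible subquotient of $\pi_x$ has the form $\pi_t(r_x,\N)$ for some $\N$.

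By Theorem \ref{kirillov}, $G$ acts on $\pi_x/\pi_x^0$ through $\det:G\to\Q_l^*$. The squares in $\Q_l^*$ have finite index, and they act by scalars because there is a central character. So $\pi_x/\pi_x^0$ is a direct sum of characters.

If $r_x$ is not degenerate, the only possible irreducible subquotient is $\pi_t(r_x,0)$, which is not a character. Hence $\pi_x=\pi_x^0\cong\pi_m(\sigma_x)$.

If $r_x=\chi\oplus\chi\ab^{-1}$, then $\pi_x^0\cong\St_\chi$ and $\pi_x/\pi_x^0$ is a sum of copies of $\chi\circ\det$. The Jacquet functor is exact. So the Jacquet module of $\pi_x$ contains $\theta_\chi$, and the diagonal torus acts on the quotient by the different character $\chi\circ\det$. Therefore $\theta_\chi$ is a direct summand. By Frobenius reciprocity, the projection onto it gives a $G$-map $\pi_x\to\pi_m(r_x,0)$ which is non-zero on $\pi_x^0$. Its kernel does not contain $\pi_x^0$, so it is zero. The result now follows from \eqref{steinberg}.
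\end{proof}

The $q$-expansion of $f_x$ decides between the two alternatives. This complement is not needed for Theorem A.

\begin{prop}\label{decide}
Suppose that $r_x=\chi\oplus\chi\ab^{-1}$. Then $\pi_x\cong\pi_m(r_x,0)$ if and only if either $l\nmid N$, or $\chi$ is unramified and $a_l(f_x)=l\chi(l)$.
\end{prop}
\begin{proof}
If $l\nmid N$ then $GL_2(\Z_l)$ fixes $f_x$, so $\pi_x\not\cong\St_\chi$. Let $l\mid N$ and put $U_l=\sum_{b=0}^{l-1}n(b)d(l)$. Then $U_lf_x=a_l(f_x)f_x$ at classical points, and so at all points.

If $\pi_x\cong\pi_m(r_x,0)$, the generator $f_x$ has non-zero image in $\chi\circ\det$. Hence $\chi$ is trivial on $\det K=\Z_l^*$, and $a_l(f_x)=l\chi(l)$.

Suppose instead that $\pi_x\cong\St_\chi$. If $f_x$ has non-zero image in the Jacquet module, then $a_l(f_x)=l\theta_\chi(d(l))=\chi(l)$. If not, then
$$U_l^jf_x=d(l^j)\sum_{b\in l^{-j}\Z_l/\Z_l}n(b)f_x$$
vanishes for large $j$, so $a_l(f_x)=0$. In neither case is $a_l(f_x)$ equal to $l\chi(l)$.
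\end{proof}

\subsection{Local to Global Compatibility}
A subset of $\E$ is discrete if it meets each affinoid open in a finite set. A proper analytic subset of an irreducible component is discrete, and an affinoid open meets only finitely many components (\cite[\S2.2]{Con}).

\begin{prop}\label{types}
An irreducible component $\cZ$ of $\E$ satisfies exactly one of the following conditions.
\begin{enumerate}
\item (Supercuspidal.) $r_x$ is irreducible for all $x\in\cZ$.
\item (Special.) $r_x$ is degenerate for all $x\in\cZ$, and $\N_x=0$ only on a discrete set.
\item (Principal series.) $r_x$ is reducible and $\N_x=0$ for all $x\in\cZ$, and $r_x$ is degenerate only on a discrete set.
\end{enumerate}
\end{prop}
\begin{proof}
For $u\in I$ the values of $T(u)$ are sums of two roots of unity, so there are countably many of them. A non-empty affinoid open of $\cZ$ has uncountably many points. Hence some fibre of $T(u)$ on $\cZ$ is not discrete, and $T(u)$ is constant on $\cZ$. So the isomorphism class of $r_x|_I$ does not depend on $x\in\cZ$.

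The semisimple representation $r_x$ is reducible exactly when it is trivial on the commutator subgroup of $W$, and this subgroup lies in $I$. So either (1) holds, or $r_x$ is a sum of two characters for every $x\in\cZ$. Assume the latter and put
$$\cZ_1=\{x\in\cZ: r_x\text{ is degenerate}\},\qquad\cZ_2=\{x\in\cZ:\N_x=0\}.$$

Both sets are analytic. If $\eta$ is the ratio of the two characters of $r_x$, then $T_x^2/D_x=2+\eta+\eta^{-1}$ on $W$. By linear independence of characters, $\cZ_1$ is cut out by the equations
$$T(w)^2=(2+|w|+|w|^{-1})D(w)\qquad(w\in W).$$
Next choose $u$ in the common kernel of the $r_x|_I$ with $t_p(u)\neq0$. By \eqref{mono}, $\N_x=0$ if and only if $\rho_x(u)=1$. The trace form is non-degenerate on the semisimple algebra spanned by $\rho_x(G_\Q)$, so $\cZ_2$ is cut out by the equations
$$T(\gamma u)=T(\gamma)\qquad(\gamma\in G_\Q).$$

By \S5.1 we have $\cZ=\cZ_1\cup\cZ_2$, so one of the two sets is all of $\cZ$. A classical point of $\cZ$ cannot lie in both, since by \eqref{carayol} its $\pi_x$ would be one dimensional. So the other set is a proper analytic subset, and is discrete. This gives (2) or (3). The three conditions clearly exclude one another.
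\end{proof}

We can now prove the main theorem.

\begin{thm}[Theorem A]
Let $\cZ$ be an irreducible component of $\E$ and let $x\in\cZ$.
\begin{enumerate}
\item If $\cZ$ is supercuspidal, then $\pi_x\cong\pi_m(\sigma_x)$.
\item If $\cZ$ is special, then $\pi_x\cong\pi_m(\sigma_x)$ when $\N_x\neq0$, and $\pi_x$ is the special subrepresentation of $\pi_m(\sigma_x)$ when $\N_x=0$.
\item If $\cZ$ is principal series, then $\pi_x\cong\pi_m(\sigma_x)$ when $r_x$ is not degenerate. Otherwise $\pi_x$ is $\pi_m(\sigma_x)$ or its special subrepresentation, and it is a quotient of an admissible smooth representation $\pi$ with the same semisimplification as $\pi_m(\sigma_x)$.
\end{enumerate}
In particular $\pi_x\cong\pi_m(\sigma_x)$ outside a discrete subset of $\E$.
\end{thm}
\begin{proof}
Parts (1) and (3) follow from Theorem \ref{pointwise} and Proposition \ref{types}. For the last assertion of (3), take $\pi=\pi_x$ if $\pi_x\cong\pi_m(\sigma_x)$, and $\pi=\pi_x\oplus(\chi\circ\det)$ if $\pi_x\cong\St_\chi$.

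For (2), let $e\in\Cp[G]$ be the average of a set of representatives for the finite set $SL_2(\Z_l)/(SL_2(\Z_l)\cap K)$. Then $SL_2(\Z_l)$ fixes $ef_x$. At a classical point of $\cZ$ the representation $\pi_x$ is irreducible, so it is special by Theorem \ref{pointwise}, and therefore $ef_x=0$. By Lemma \ref{identity}, $ef_x=0$ on all of $\cZ$. In a quotient $\chi\circ\det$ of $\pi_x$, the generator $f_x$ would have the same image as $ef_x$, namely zero. So there is no such quotient, and Theorem \ref{pointwise} gives $\pi_x\cong\St_\chi$ at every point of $\cZ$. This is $\pi_m(\sigma_x)$ if $\N_x\neq0$, and is its unique irreducible subrepresentation if $\N_x=0$.

Finally, compatibility can fail only where $r_x$ is degenerate and $\N_x=0$. By Proposition \ref{types} such points form a discrete subset of each component, and hence of $\E$.
\end{proof}

\end{document}
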